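\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\CR}{\mathcal R}
\newcommand{\mbf}{\mathbf}
\newcommand{\ud}{\,\mathrm d}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title[Time-uniform convergence of minimum action methods]{Time-uniform convergence of finite difference minimum action methods and of the discrete quasi-potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimum action methods compute the cost of a noise-induced transition by minimizing a discrete Freidlin--Wentzell action. For finite difference discretizations, the minimum is known to converge with order $1$ on a fixed time interval, whereas metastable transitions take place on arbitrarily long intervals. We prove that order $1$ holds uniformly in the length $T$ of the interval, for multiplicative noise and arbitrary partitions, when the drift is dissipative and has a hyperbolic chain recurrent set. Multiple equilibria, limit cycles, hyperbolic chaotic sets and superlinear coefficients are allowed. For the midpoint rule with additive noise the uniform order is $2$. It follows that the discrete quasi-potential converges with the same orders. Without hyperbolicity the error constant grows at most like $\sqrt T$, and this growth can occur.
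\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}
A weak random forcing can carry a dynamical system from one attractor to another, provided that one waits long enough. Rare events of this kind govern nucleation, chemical reactions and the switching of biological circuits. A standard model for them is the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\mathrm dX^\epsilon(t)=b(X^\epsilon(t))\ud t+\sqrt\epsilon\,\sigma(X^\epsilon(t))\ud W(t),\qquad X^\epsilon(0)=x_0,
\end{equation}
where $b:\R^d\to\R^d$, the matrix $\sigma(y)\in\R^{d\times d}$ is invertible, $W$ is a $d$-dimensional Brownian motion and $\epsilon>0$ is small.

In the Freidlin--Wentzell (F-W) theory \cite{FW}, the probability that $X^\epsilon$ follows a path $\varphi$ is of logarithmic order $\exp(-S_T(\varphi)/\epsilon)$, where
\[
S_T(\varphi)=\frac12\int_0^T|u_\varphi|^2\ud t,\qquad u_\varphi:=\sigma^{-1}(\varphi)\big(\varphi'-b(\varphi)\big).
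\]
We call $u_\varphi$ the control of $\varphi$. Write $\mbf H^1_{x_0,x}(0,T)$ for the set of $\mbf H^1$ paths with $\varphi(0)=x_0$ and $\varphi(T)=x$. A transition from $x_0$ to $x$ leads to two variational problems:
\[
\text{Problem I:}\quad m_T:=\inf_{\varphi\in\mbf H^1_{x_0,x}(0,T)}S_T(\varphi),\qquad\qquad
\text{Problem II:}\quad V:=\inf_{T>0}m_T .
\]
The number $V$ is the quasi-potential, which governs exit times and invariant measures as $\epsilon\to0$. When the transition starts from an attractor or crosses a saddle, $V$ is in general reached only as $T\to\infty$.

Numerical schemes for these problems are known as minimum action methods (MAMs). They go back to \cite{ERV}; see \cite{HV,ZRE} for geometric and adaptive versions. We consider the following finite difference method (FDM). Let $\pi=\{0=t_0<\dots<t_N=T\}$, $h_n=t_{n+1}-t_n$, $h=\max_nh_n$ and $\theta\in[0,1]$. For $\psi=(\psi_0,\dots,\psi_N)$ put
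\begin{equation}\label{vn}
\psi_n^\theta=(1-\theta)\psi_n+\theta\psi_{n+1},\qquad w_n=\frac{\psi_{n+1}-\psi_n}{h_n},\qquad v_n=\sigma^{-1}(\psi_n)\big(w_n-b(\psi_n^\theta)\big),
\end{equation}
and $S_\pi(\psi)=\frac12\sum_{n=0}^{N-1}h_n|v_n|^2$. With $\pi_{N,h}=\{0,h,\dots,Nh\}$, the discrete problems are
\[
\text{Problem III:}\quad m_\pi:=\inf_{\psi_0=x_0,\ \psi_N=x}S_\pi(\psi),\qquad\qquad
\text{Problem IV:}\quad V_h:=\inf_{N\ge1}m_{\pi_{N,h}} .
\]

Several convergence results are available. For additive noise, Wan, Yu and Zhai \cite{WYZ} prove that a finite element MAM converges, and they obtain a rate for Problem II when $b$ is linear. Huang, Yue and Yu \cite{HYY} study a Laguerre spectral method for quasi-potentials of fixed points, with a precise analysis in the linear case and a local result in the nonlinear case. For the FDM with globally Lipschitz coefficients, Hong, Jin and Sheng \cite{HJS} show that $|m_\pi-m_T|\le C(T)h^{1/2}$, with order $1$ for additive noise. Recently Jin \cite{Jin} obtained the sharp bound $C(T)h$ for $\mbf C^1$ coefficients of linear growth, and $C(T)h^2$ for additive noise and $\theta=\frac12$ on uniform grids. In \cite{HJS,Jin} the horizon is fixed, and the constants produced by the proofs are unbounded in $T$. Hence these estimates do not even imply that $V_h\to V$.

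In this paper we remove the dependence on $T$. Throughout, let
\begin{equation}\label{nu}
\nu=2\quad\text{if $\sigma$ is constant, $\theta=\tfrac12$ and $b\in\mbf C^2$},\qquad\quad \nu=1\quad\text{otherwise}.
\end{equation}
Our main result (Theorem \ref{main}) states that if the system is dissipative and the chain recurrent set of $b$ is hyperbolic, then
\[
|m_\pi-m_T|\le Ch^\nu\qquad\text{for all }T\ge1\text{ and }h\le h_0,
\]
with $C$ and $h_0$ independent of $T$ and $\pi$. From this we deduce $|V_h-V|\le Ch^\nu$ (Theorem \ref{quasi}). To our knowledge, this is the first convergence order for the quasi-potential computed by the FDM. Minimizers need not be unique or nondegenerate. Theorem \ref{main} also gives the bound $C\sqrt T h^\nu$ without hyperbolicity, and Example \ref{ex2} shows that the factor $\sqrt T$ cannot be improved in general. For fixed $T$, the theorem contains the bounds of \cite{HJS,Jin} quoted above, under weaker hypotheses.

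The difficulty is that the FDM perturbs the control by $O(h^\nu)$ at every instant, which changes the action by $O(h^\nu\|u_\varphi\|_{\mbf L^1}+h^{2\nu}T)$. A bound on the action only gives $\|u_\varphi\|_{\mbf L^1}=O(\sqrt T)$. Moreover, a path may wind around a limit cycle for an arbitrarily long time, and there the truncation error does not decay. We therefore introduce a relaxed action in which controls of size at most $\delta$ are free. For $\delta$ of order $h^\nu$ its minimum lies below $m_\pi$, and unlike $S_\pi$ it has an exactly conserved energy. Two estimates for the relaxed problem carry the proof. The first says that its minimum hardly depends on $T$ when $T$ is large (Proposition \ref{surgery}). This forces the energy to be small, which leads to the second, a uniform $\mbf L^1$ bound on the momentum (Proposition \ref{L1}).

Some ingredients come from earlier work. Testing each action on a minimizer of the other is the scheme of \cite{HJS}. The velocity bounds of Section \ref{Sec2} adapt the Euler--Lagrange argument of \cite{Jin}. Proposition \ref{surgery} is related to convergence rates in weak KAM theory, which are exponential for hyperbolic equilibria \cite{IS} and $O(1/T)$ for hyperbolic periodic orbits \cite{CZ}. For convergence of time discretizations in that theory, see \cite{CM,ST}. Lemma \ref{connect} is a variant of Bowen's specification argument \cite{Bowen}. Lemma \ref{orbit} is a weak form, for variable steps, of Beyn's theorem on invariant curves \cite{Beyn}.

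Section \ref{Sec2} treats the existence and regularity of minimizers, and Section \ref{Sec3} their behavior on long intervals. The convergence theorems and the examples of sharpness are in Section \ref{Sec4}. Section \ref{Sec5} gives an application to the stochastic $\theta$-method, and Section \ref{Sec6} lists some open questions.

\section{Existence and regularity of minimizers}\label{Sec2}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\LL\cdot,\cdot\RR$ for the inner product, $B_R=\{y:|y|\le R\}$ and $s\wedge t=\min(s,t)$. Let $U(y)=\frac12\ln(1+|y|^2)$. The first assumption is always in force. The second expresses dissipativity.

\begin{assum}\label{A1}
The maps $b$ and $\sigma$ are locally Lipschitz, and $\sigma(y)$ is invertible for all $y$. There are $\kappa,L>0$ such that
\[
G(y):=\LL\nabla U(y),b(y)\RR+\kappa|\sigma(y)^\top\nabla U(y)|^2\le L\qquad\forall\,y\in\R^d.
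\]
\end{assum}

\begin{assum}\label{A2}
$G(y)<0$ whenever $|y|$ is sufficiently large.
\end{assum}

Since $\nabla U(y)=y/(1+|y|^2)$, the function $G$ is bounded if $b$ and $\sigma$ grow at most linearly. Thus Assumption \ref{A1} covers the settings of \cite{HJS,Jin}. Both conditions on $G$ hold, with $\kappa$ small, if $\sigma$ grows at most linearly and $\LL y,b(y)\RR\le c_1-c_2|y|^2$ with $c_2>0$.

We fix $R_0>0$ and $0<T_0\le1\le T_1\le\infty$, and consider $x_0,x\in B_{R_0}$ and finite $T\in[T_0,T_1]$. The choice $T_1=\infty$ is allowed only under Assumption \ref{A2}, and then we enlarge $R_0$ so that $G<0$ on $\{|y|\ge R_0\}$. The letter $K$ denotes constants that may depend on $b,\sigma,R_0,T_0,T_1$, but not on $T,\pi,x_0,x$ or the parameter $\delta$ below. The same applies to the thresholds $h_0,\delta_0\in(0,T_0/2]$, which will be decreased finitely many times. We always take $h\le h_0$ and $0\le\delta\le\delta_0$.

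\subsection{The relaxed action and existence of minimizers}
Let $g_\delta(u)=\frac12(|u|-\delta)_+^2$ for $u\in\R^d$, and define
\[
S_T^\delta(\varphi)=\int_0^Tg_\delta(u_\varphi)\ud t,\qquad m_T^\delta=\inf_{\varphi\in\mbf H^1_{x_0,x}(0,T)}S^\delta_T(\varphi).
\]
Then $m_T^\delta\le m_T^0=m_T$. The function $g_\delta$ is half the squared distance to $B_\delta$. Hence it is convex with a $1$-Lipschitz gradient, and
\begin{equation}\label{taylor}
g_\delta(u+e)\le g_\delta(u)+\LL\nabla g_\delta(u),e\RR+\tfrac12|e|^2 .
\end{equation}
Along a path $\varphi$ we write $u=u_\varphi$, $q=\nabla g_\delta(u)$ and $p=\sigma^{-1}(\varphi)^\top q$, and call $p$ the momentum. Note that
\begin{equation}\label{uq}
g_\delta(u)=\tfrac12|q|^2,\qquad |q|\le|u|,\qquad|u-q|\le\delta .
\end{equation}

\begin{lem}\label{confine}
For each $A>0$ there are $R,h_0,\delta_0>0$ such that the following holds for every finite $T\in(0,T_1]$. Every path $\varphi$ starting in $B_{R_0}$ with $S_T^\delta(\varphi)\le A$, and every sequence $\psi$ starting in $B_{R_0}$ with $S_\pi(\psi)\le A$, remains in $B_R$.
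\end{lem}
\begin{proof}
Let $\Theta=(L+1)T_1$ if $T_1<\infty$, and $\Theta=0$ otherwise. Regarding $U$ as a function of $|y|$, choose $R$ such that
\begin{equation}\label{chooseR}
U(R)>U(R_0+1)+\Theta+A/\kappa .
\end{equation}
In this proof $K_R$ may depend on $R$ and $A$. If $T_1=\infty$, then $G$ has a negative maximum on the annulus $R_0\le|y|\le R$. By Young's inequality,
\begin{equation}\label{young}
\LL\nabla U(y),b(y)+\sigma(y)v\RR\le G(y)+|v|^2/(4\kappa).
\end{equation}

If $\varphi$ leaves $B_R$, it crosses the annulus outwards. During the crossing, \eqref{uq} and \eqref{young} give $(U(\varphi))'\le G(\varphi)+K_R\delta+|q|^2/(4\kappa)$. For small $\delta_0$, integration yields $U(R)-U(R_0)\le\Theta+A/(2\kappa)$, contrary to \eqref{chooseR}.

Next suppose that $|\psi_n|\le R$, and let $y=\psi_n^\theta$. Since $h_n|v_n|\le\sqrt{2Ah}$, the vector $y-\theta h_nb(y)=\psi_n+\theta h_n\sigma(\psi_n)v_n$ lies in $B_{R+1}$ for small $h_0$. Taking its inner product with $y$ gives
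\[
|y|^2\le hL(1+|y|^2)+(R+1)|y| .
\]
So $|y|\le2R+3$ if $hL\le\frac12$. Therefore $|w_n|\le K_R(1+|v_n|)$, and $|\psi_{n+1}-\psi_n|\le K_R\sqrt h\le1$. Taylor's formula, the Lipschitz continuity of $b$ on $B_{R+1}$ and \eqref{young} now give, for small $h_0$,
\begin{align*}
U(\psi_{n+1})-U(\psi_n)&\le h_n\LL\nabla U(\psi_n),b(\psi_n)+\sigma(\psi_n)v_n\RR+K_Rh_n^2(1+|v_n|^2)\\
&\le h_n\big(G(\psi_n)+K_Rh+|v_n|^2/(2\kappa)\big).
\end{align*}
Suppose that $k$ is the first index with $|\psi_k|>R$, and let $j\le k$ be the last index with $|\psi_{j-1}|\le R_0$. Then $|\psi_j|\le R_0+1$, and summing over $j\le n<k$ contradicts \eqref{chooseR}.
\end{proof}

\begin{lem}\label{exist}
There is a constant $A$ with $m_T\le A$ and $m_\pi\le A$. The infima $m_T^\delta$ and $m_\pi$ are attained, and all minimizers lie in one fixed ball $B_R$.
\end{lem}
\begin{proof}
If $T_1<\infty$, test the actions with the straight line from $x_0$ to $x$ and its nodal values. If $T_1=\infty$, then $\LL y,b(y)\RR<0$ on $\partial B_{R_0}$, so $b$ has a zero $z\in B_{R_0}$ by Brouwer's theorem. Move linearly from $x_0$ to $z$ in time $T_0/2$, rest at $z$, and move linearly to $x$ in time $T_0/2$. The controls of this path and of its nodal values are bounded by $K$, and they vanish outside a set of times of measure at most $T_0+2h$. This gives $A$.

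Apply Lemma \ref{confine} with $A+1$. A discrete minimizer exists by compactness. A minimizing sequence of $S_T^\delta$ is bounded in $\mbf H^1$, so a subsequence converges weakly in $\mbf H^1$ and uniformly. Its controls then converge weakly in $\mbf L^2$. The limit is a minimizer because $g_\delta$ is convex.
\end{proof}

\subsection{Regularity of minimizers}
The next two lemmas bound the velocities of minimizers independently of $T$.

\begin{lem}\label{reg}
Let $\varphi$ be a minimizer of $S_T^\delta$.
\begin{itemize}
\item[(1)] The momentum $p$ is Lipschitz, and $|p|+|u|+|\varphi'|\le K$ and $|p'|\le K|p|$ a.e. If $b\in\mbf C^1$, then
\begin{equation}\label{adjoint}
|p'+Db(\varphi)^\top p|\le K|p||u|\quad\text{a.e.}
\end{equation}
\item[(2)] There is a number $E$, the energy of $\varphi$, such that $|E|\le K$ and
\begin{gather}
|\LL p,b(\varphi)\RR-E|\le K|p||u|\quad\text{a.e.},\label{energy}\\
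m^\delta_{T+s}\le m_T^\delta-Es+Ks^2/T\qquad\forall\,|s|\le T/2.\label{semiconc}
\end{gather}
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $\zeta\in\mbf C_c^\infty((0,T);\R^d)$, and let $u_a$ be the control of $\varphi+a\zeta$. Then
\[
u_a-u=\sigma^{-1}(\varphi+a\zeta)\big[a\zeta'-b(\varphi+a\zeta)+b(\varphi)\big]+\big[\sigma^{-1}(\varphi+a\zeta)-\sigma^{-1}(\varphi)\big]\sigma(\varphi)u .
\]
Minimality and \eqref{taylor} give $0\le\int_0^T\LL q,u_a-u\RR\ud t+O(a^2)$. Dividing by $|a|$ and letting $a\to0^\pm$, we obtain
\[
\Big|\int_0^T\LL p,\zeta'\RR\ud t\Big|\le K\int_0^T|p|(1+|u|)|\zeta|\ud t .
\]
Thus $p\in\mbf W^{1,1}$ and $|p'|\le K|p|(1+|u|)$. If $b\in\mbf C^1$, the same limit gives $|\int_0^T\LL p,\zeta'-Db(\varphi)\zeta\RR\ud t|\le K\int_0^T|p||u||\zeta|\ud t$, which is \eqref{adjoint}. Since $\|q\|_{\mbf L^2}^2\le2A$, the $\mbf W^{1,1}$ norm of $p$ on any interval of length $T_0$ is at most $K$. Hence $|p|\le K$, and the other bounds follow.

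(2) Let $\alpha$ be measurable with $|\alpha|\le\frac12$, and run through $\varphi$ in the new time $\int_0^t(1+\alpha)$. By \eqref{taylor} and (1), the relaxed action of the new path is
\[
\int_0^T(1+\alpha)\,g_\delta\Big(u-\frac{\alpha}{1+\alpha}\sigma^{-1}(\varphi)\varphi'\Big)\ud t\le m_T^\delta-\int_0^T\alpha E\ud t+K\int_0^T\alpha^2\ud t,
\]
where $E(t):=\LL p,\varphi'\RR-\frac12|q|^2$. If $\alpha$ has mean zero, the left side is at least $m_T^\delta$. Replacing such an $\alpha$ by $a\alpha$ and letting $a\to0^\pm$ shows that $E$ is a.e. constant. The choice $\alpha=s/T$ gives \eqref{semiconc}. Finally, $E-\LL p,b(\varphi)\RR=\LL q,u\RR-\frac12|q|^2$ gives \eqref{energy}.
\end{proof}

\begin{lem}\label{dreg}
Every minimizer $\psi$ of $S_\pi$ satisfies $|v_n|+|w_n|\le K$ for all $n$.
\end{lem}
\begin{proof}
Let $p_n=\sigma^{-1}(\psi_n)^\top v_n$. For $0<n<N$ and a unit vector $e$, replace $\psi_n$ by $\psi_n+ae$ with $a>0$. Then $v_{n-1}$ changes by $a\sigma^{-1}(\psi_{n-1})e/h_{n-1}$, up to an error $Ka$. Likewise $v_n$ changes by $-a\sigma^{-1}(\psi_n)e/h_n$, up to an error $Ka(1+|v_n|)+Ka^2/h_n$. Use minimality, let $a\to0$, and take $e$ in the direction of $p_n-p_{n-1}$. This gives
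\[
|p_n-p_{n-1}|\le K\big(h_{n-1}|v_{n-1}|+h_n|v_n|+h_n|v_n|^2\big).
\]
Each cell of $\pi$ belongs to a block of consecutive cells of total length between $T_0$ and $2T_0$. Since $\sum_nh_n|v_n|^2\le2A$, the variation of $(p_n)$ over the block is at most $K$, and some cell of the block has $|v_n|^2\le2A/T_0$. The assertion follows.
\end{proof}

\section{Minimizers on long time intervals}\label{Sec3}
In this section Assumption \ref{A2} holds and $T_1=\infty$. Let $\Phi_t$ be the flow of $y'=b(y)$. A point $y$ is \emph{chain recurrent} if for all $\eta,\tau>0$ there are points $y=y_0,y_1,\dots,y_k=y$, with $k\ge1$, and times $s_i\ge\tau$ such that $|\Phi_{s_i}y_i-y_{i+1}|\le\eta$ for $i<k$. For $r\ge R_0$ and $t>0$, the map $\Phi_t$ sends $B_r$ into its interior. Hence the set $\CR$ of chain recurrent points is a nonempty compact invariant subset of $B_{R_0}$. We write $\Delta(y)=\operatorname{dist}(y,\CR)$, and impose the following condition for the rest of the section.

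\begin{assum}\label{A3}
The drift $b$ is $\mbf C^1$ and $\CR$ is hyperbolic. That is, $\CR$ is the union of finitely many equilibria and a compact set without equilibria, and there is a continuous $D\Phi_t$-invariant splitting $\R^d=E^s_z\oplus\R b(z)\oplus E^u_z$, $z\in\CR$, whose projections $\Pi_z^s$ and $\Pi_z^u$ satisfy, for some $C_0,\lambda>0$,
\begin{equation}\label{hyp}
|D\Phi_t(z)\Pi^s_z|+|D\Phi_{-t}(z)\Pi^u_z|\le C_0e^{-\lambda t}\qquad\forall\,z\in\CR,\ t\ge0 .
\end{equation}
\end{assum}

This holds whenever $\CR$ consists of finitely many hyperbolic equilibria and hyperbolic periodic orbits. For instance, the Maier--Stein drift $b(y)=(y_1-y_1^3-\beta y_1y_2^2,\,-(1+y_1^2)y_2)$ with $\beta\ge0$ satisfies Assumptions \ref{A1}--\ref{A3}, together with any invertible Lipschitz $\sigma$.

\subsection{The flow near the chain recurrent set}
We use the classical spectral decomposition and local product structure; see \cite{Bowen,FH,FS}.

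\begin{pro}\label{basic}
The set $\CR$ is a finite disjoint union of compact invariant sets, called basic sets. Each basic set $\Lambda$ is an equilibrium or contains a periodic orbit, and has the following properties.
\begin{itemize}
\item[(1)] For nonempty relatively open $O,O'\subset\Lambda$ there is $t\ge0$ with $\Phi_t(O)\cap O'\ne\emptyset$.
\item[(2)] There are $r_0,\mu,C_1>0$ such that, for $z_-,z_+\in\Lambda$ with $r:=|z_+-z_-|\le r_0$, there exist $y\in\Lambda$ and $|s|\le C_1r$ with
\[
|\Phi_{-t}y-\Phi_{-t}z_-|+|\Phi_ty-\Phi_{t+s}z_+|\le C_1re^{-\mu t}\qquad\forall\,t\ge0 .
\]
\end{itemize}
\end{pro}

These results are stated for compact manifolds. To apply them, deform $b$ into $-y$ far from $B_{R_0}$, keeping $\LL y,b(y)\RR<0$. The flow then extends to the sphere, and $\CR$ gains only a hyperbolic source at infinity. In (2), $y$ is the intersection of the local strong unstable manifold of $z_-$ with the local strong stable manifold of $\Phi_sz_+$. The bounds are linear in $r$ because the three summands of the splitting are uniformly transverse. We may assume that $C_1r_0\le\frac12$.

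\begin{lem}\label{connect}
Let $\ell\ge1$ and $r\in[0,1]$, and let $y,\tilde y$ lie within distance $r$ of the same basic set. Then there is a path $\gamma:[0,\ell]\to\R^d$ from $y$ to $\tilde y$ with
\[
|\gamma|+|\gamma'|+|\gamma''|\le K,\qquad S_\ell(\gamma)\le K(\ell^{-1}+r^2),\qquad\|u_\gamma\|_{\mbf L^1}\le K .
\]
\end{lem}
\begin{proof}
Let $z,\tilde z$ be points of the basic set $\Lambda$ within distance $r$ of $y,\tilde y$. Put $z_1=\Phi_{\ell/2}z$ and $z_2=\Phi_{-\ell/2}\tilde z$. Fix a small $r_1\in(0,r_0]$. By Proposition \ref{basic}(1) and a finite covering of $\Lambda$, there are $w\in\Lambda$ and $a\in[0,K]$ with $|w-z_1|\le r_1$ and $|\Phi_aw-z_2|\le r_1$.

Proposition \ref{basic}(2), applied to $(z_1,w)$, gives a point $y_1$ with
\[
|\Phi_ay_1-z_2|\le\big(1+C_1+C_1\max\nolimits_{\CR}|b|\big)r_1 .
\]
We choose $r_1$ so that this is at most $r_0$. A second application, to $(\Phi_ay_1,z_2)$, gives $y_2\in\Lambda$ and $|s|\le\frac12$. Combining the exponential bounds, we find
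\[
|\Phi_{-a-\ell/2}y_2-z|+|\Phi_{\ell/2-s}y_2-\tilde z|\le Ke^{-\mu\ell/2}\le K/\ell .
\]
The orbit segment between these two points has duration $\ell+a-s$. Let $\gamma_0$ be its linear reparametrization over $[0,\ell]$, so that $\gamma_0'=(1+\frac{a-s}\ell)b(\gamma_0)$. Fix a smooth function $\vartheta$ with $\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$, and set
\[
\gamma(t)=\gamma_0(t)+\vartheta(t)\big(y-\gamma_0(0)\big)+\vartheta(\ell-t)\big(\tilde y-\gamma_0(\ell)\big).
\]
Then $|u_\gamma|\le K/\ell+Kr\mbf 1_{[0,1]\cup[\ell-1,\ell]}$, and the stated bounds follow.
\end{proof}

From now on we fix $\tau\ge1$ with $C_0e^{-\lambda\tau}\le\frac1{10}$.

\begin{lem}\label{expand}
If $\Delta(y)$ is sufficiently small, then $\Delta(y)\le\frac14\big(\Delta(\Phi_\tau y)+\Delta(\Phi_{-\tau}y)\big)$.
\end{lem}
\begin{proof}
Otherwise there are $y_k\to z\in\CR$ with $\Delta(y_k)>r_k/4$, where $r_k:=\Delta(\Phi_\tau y_k)+\Delta(\Phi_{-\tau}y_k)$. By the invariance of $\CR$, we have $r_k>0$ and $r_k\to0$, and there are $z_k^\pm\in\CR$ with $|\Phi_{\pm\tau}y_k-\Phi_{\pm\tau}z_k^\pm|\le r_k$. Then $|y_k-z_k^\pm|\le Kr_k$, so for large $k$ both points $z_k^\pm$ lie in the basic set of $z$. Proposition \ref{basic}(2) provides $z_k\in\CR$ with $|\Phi_{\pm t}z_k-\Phi_{\pm t}z_k^\pm|\le Kr_k$ for all $t\ge0$.

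Along a subsequence, $(y_k-z_k^\pm)/r_k\to\xi^\pm$ and $(y_k-z_k)/r_k\to\xi$. Since each $\Phi_t$ is $\mbf C^1$,
\[
|D\Phi_{\pm\tau}(z)\xi^\pm|\le1,\qquad\sup_{t\ge0}|D\Phi_{\pm t}(z)(\xi^\pm-\xi)|<\infty .
\]
By \eqref{hyp} and the invariance of the splitting, the second bound gives $\Pi_z^u\xi=\Pi_z^u\xi^+$ and $\Pi_z^s\xi=\Pi_z^s\xi^-$. The first bound then shows that both vectors have norm at most $\frac1{10}$. Write $\xi=\Pi_z^s\xi+cb(z)+\Pi_z^u\xi$. As $\Phi_{cr_k}z_k\in\CR$,
\[
\frac14<\frac{\Delta(y_k)}{r_k}\le\frac{|y_k-\Phi_{cr_k}z_k|}{r_k}\longrightarrow|\Pi_z^s\xi+\Pi_z^u\xi|\le\frac15,
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{recur}
For each $\rho>0$ there are $\eta\in(0,\rho]$ and $M$ with the following property. If $\varphi$ is a path in $B_R$, defined on any bounded interval, and $|u_\varphi|\le\eta$ a.e., then $\{t:\Delta(\varphi(t))\ge\rho\}$ is covered by $M$ intervals of length $2$.
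\end{lem}
\begin{proof}
If not, then for each large $k$ there is a path with $|u_\varphi|\le1/k$ for which this set contains $k$ times at mutual distance at least $1$. By the pigeonhole principle in $B_R$, a subsequence of these paths has segments of duration at least $1$ whose two endpoints converge to one point $y$ with $\Delta(y)\ge\rho$. Adding affine functions of time that tend to zero, we obtain loops $\gamma_k$ based at $y$ with $\|\gamma_k'-b(\gamma_k)\|_{\mbf L^\infty}\to0$. Given $\tau'>0$, repeat each loop until its duration exceeds $\tau'$, and cut it into pieces with durations in $[\tau',2\tau']$. By the Gronwall inequality, the cut points form chains whose jumps tend to zero. Hence $y\in\CR$, a contradiction.
\end{proof}

\subsection{Uniform estimates for the relaxed problem}
Let $\varphi$ be a minimizer of $S_T^\delta$, and write $\Delta_t=\Delta(\varphi(t))$. Given $\rho>0$, call a time $t\in[\tau,T-\tau]$ \emph{regular} if $\Delta_t\le\rho$ and $|u|\le\rho$ a.e. on $[t-\tau,t+\tau]$.

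\begin{lem}\label{three}
There are $\rho\in(0,1]$ and an integer $J$, independent of $T$, $\delta$ and $\varphi$, with the following properties.
\begin{itemize}
\item[(1)] At every regular time $t$,
\begin{align}
\Delta_t&\le\tfrac14(\Delta_{t+\tau}+\Delta_{t-\tau})+K\int_{t-\tau}^{t+\tau}|u|\ud s,\label{threeD}\\
|p(t)|&\le\tfrac15\big(|p(t+\tau)|+|p(t-\tau)|\big)+K|E|.\label{threep}
\end{align}
\item[(2)] There are at most $J$ disjoint intervals of regular times whose complement in $[0,T]$ has measure at most $J$. On each of them, $\Delta_t$ is the distance from $\varphi(t)$ to one fixed basic set.
\item[(3)] For every interval $I\subset[0,T]$, we have $\int_I\Delta_t^2\ud t\le K(1+\delta^2|I|)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) For small $\rho$, the Gronwall inequality gives $|\Phi_{\pm\tau}\varphi(t)-\varphi(t\pm\tau)|\le K\int_{t-\tau}^{t+\tau}|u|\ud s$. So \eqref{threeD} follows from Lemma \ref{expand}.

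Below, $o(1)$ denotes quantities that tend to $0$ with $\rho$, uniformly in $t,T,\delta,\varphi$. Take $z\in\CR$ with $|\varphi(t)-z|\le\rho$. For $|s|\le\tau$ we have $|\varphi(t+s)-\Phi_sz|\le K\rho$, and $|p(t+s)|\le K|p(t)|$ by Lemma \ref{reg}(1). Thus \eqref{adjoint} and the continuity of $Db$ give, for every $\xi\in\R^d$,
\[
\Big|\frac{\mathrm d}{\mathrm ds}\LL p(t+s),D\Phi_s(z)\xi\RR\Big|\le o(1)|p(t)||\xi| .
\]
Write a unit vector as $e=\Pi_z^se+cb(z)+\Pi_z^ue$ with $|c|\le K$, where $c=0$ if $b(z)=0$. Integrate the last inequality over $[0,\tau]$ with $\xi=\Pi_z^se$, and over $[-\tau,0]$ with $\xi=\Pi_z^ue$. For the middle term, \eqref{energy} gives $|\LL p(t),b(z)\RR|\le|E|+K\rho|p(t)|$. Using \eqref{hyp}, we arrive at
\[
\LL p(t),e\RR\le\tfrac1{10}\big(|p(t+\tau)|+|p(t-\tau)|\big)+K|E|+o(1)|p(t)| .
\]
Fix $\rho$ so small that $o(1)\le\frac12$ here, and that distinct basic sets are more than $2\rho$ apart. Maximizing over $e$ yields \eqref{threep}.

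(2) Take $\eta$ from Lemma \ref{recur}, and let $\delta_0\le\eta/2$. The function $q=\sigma(\varphi)^\top p$ is $K$-Lipschitz, and $\|q\|^2_{\mbf L^2}\le2A$. So $\{|q|\ge\eta/2\}$ contains at most $K$ times at mutual distance at least $1$, and it is covered by at most $K$ intervals of length $2$. On each complementary interval $|u|\le\eta\le\rho$, and Lemma \ref{recur} applies. Enlarge all the covering intervals by $\tau$ on each side, and add $[0,\tau]$ and $[T-\tau,T]$. We obtain a bounded number of intervals of bounded length, outside which every time is regular. The last assertion follows from the continuity of $\varphi$ and the separation of the basic sets.

(3) Take the $\mbf L^2$ norm of \eqref{threeD} over the regular times in $I$. Since $\Delta_t\le K$, the other times contribute at most $K$, and a shift of $I$ by $\pm\tau$ increases the norm by at most $K$. With \eqref{uq} and $\|q\|_{\mbf L^2}\le K$, this gives
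\[
\|\Delta_\cdot\|_{\mbf L^2(I)}\le\tfrac12\|\Delta_\cdot\|_{\mbf L^2(I)}+K\big(1+\delta|I|^{1/2}\big).\qedhere
\]
\end{proof}

We now change the duration of a minimizer by replacing its long stays near the basic sets.

\begin{pro}\label{surgery}
For all $T,T'\ge T_0$,
\[
|m_T^\delta-m_{T'}^\delta|\le K\Big(\frac1{T\wedge T'}+\delta^2\Big).
\]
\end{pro}
\begin{proof}
Put $\ell=(T\wedge T')/(5J)$. By Lemma \ref{exist} we may assume that $\ell\ge1$. Let $\varphi$ minimize $S_T^\delta$. Call an interval of Lemma \ref{three}(2) \emph{long} if its length is at least $3\ell$, and let $k\le J$ be the number of long intervals. Since $T>J+3J\ell$, we have $k\ge1$.

By Lemma \ref{three}(3), each long interval contains a time within $\ell$ of its left end, and a time within $\ell$ of its right end, at which $\Delta_t^2\le K(\ell^{-1}+\delta^2)$. Delete the part of $\varphi$ between these two times. What remains of $\varphi$ has total duration at most $J+3J\ell\le T'-k\ell$. We can therefore fill the $k$ gaps with paths from Lemma \ref{connect}, each of duration at least $\ell$, so that the total duration is exactly $T'$. This shows that
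\[
m^\delta_{T'}\le m_T^\delta+JK(\ell^{-1}+\delta^2).
\]
Exchanging $T$ and $T'$ completes the proof.
\end{proof}

\begin{pro}\label{L1}
Every minimizer of $S_T^\delta$ satisfies $\|q\|_{\mbf L^1(0,T)}\le K(1+\delta^2T)$.
\end{pro}
\begin{proof}
Since $|q|\le K$, we may assume that $T\ge2$. Use \eqref{semiconc} with $s=\pm1$ and then Proposition \ref{surgery}. This gives $|E|\le K(T^{-1}+\delta^2)$. Now integrate \eqref{threep} over the regular times, and use $|p|\le K$ at the other times. By Lemma \ref{three}(2),
\[
\|p\|_{\mbf L^1(0,T)}\le\tfrac25\|p\|_{\mbf L^1(0,T)}+K|E|T+KJ .
\]
The claim follows because $|q|\le K|p|$.
\end{proof}

\begin{cor}\label{stable}
For all $T\ge T_0$, we have $0\le m_T-m_T^\delta\le K\delta$.
\end{cor}
\begin{proof}
Let $\delta>0$. Testing $S_T$ with a minimizer of $S_T^\delta$ and using \eqref{uq}, we get
\begin{equation}\label{unrelax}
m_T\le m_T^\delta+\delta\|q\|_{\mbf L^1}+\tfrac12\delta^2T .
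\end{equation}
For $T\le1/\delta$, the claim follows from Proposition \ref{L1}. For $T>1/\delta$, this case and two applications of Proposition \ref{surgery} give
\[
m_T\le m_{1/\delta}+K\delta\le m^\delta_{1/\delta}+K\delta\le m_T^\delta+K\delta .\qedhere
\]
\end{proof}

\section{Convergence analysis}\label{Sec4}
We now compare the discrete and continuous problems. Recall the order $\nu$ from \eqref{nu}. The first lemma holds in the setting of Section \ref{Sec2}.

\begin{lem}\label{consist}
\leavevmode
\begin{itemize}
\item[(1)] There is a constant $K_1$ such that $m_T^\delta\le m_\pi$ for $\delta=K_1h^\nu$.
\item[(2)] Let $\varphi$ be a path on $I=[t_j,t_k]$ with $|\varphi|+|\varphi'|\le M$. If $\nu=2$, assume also that $I$ is the union of two intervals on each of which $\varphi'$ is $M$-Lipschitz. Then the nodal values $\psi_n=\varphi(t_n)$ satisfy
\[
\frac12\sum_{n=j}^{k-1}h_n|v_n|^2\le\frac12\int_I|u_\varphi|^2\ud t+K(M)\,h^\nu\big(1+\|u_\varphi\|_{\mbf L^1(I)}+h^\nu|I|\big).
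\]
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $\psi$ minimize $S_\pi$. It suffices to interpolate $\psi$ by a path $\varphi$ with $|u_\varphi-v_n|\le K_1h^\nu$ on each $(t_n,t_{n+1})$, because then $g_\delta(u_\varphi)\le\frac12|v_n|^2$. For $\nu=1$, the piecewise linear interpolant has this property by Lemma \ref{dreg}. For $\nu=2$, take
\[
\varphi(t)=\psi_n+(t-t_n)w_n+\tfrac12(t-t_n)(t-t_{n+1})Db(\psi_n^\theta)w_n .
\]
With $\bar t_n=\frac12(t_n+t_{n+1})$, we have
\[
\varphi'(t)=w_n+(t-\bar t_n)Db(\psi_n^\theta)w_n,\qquad b(\varphi(t))=b(\psi_n^\theta)+(t-\bar t_n)Db(\psi_n^\theta)w_n+O(h^2).
\]
Subtracting gives the required bound, as $\sigma$ is constant.

(2) Let $\bar u_n$ be the mean of $u_\varphi$ over $[t_n,t_{n+1}]$. Since $w_n$ is the mean of $\varphi'$, Lipschitz continuity gives $|v_n-\bar u_n|\le K(M)h$. If $\nu=2$, then $\sigma(v_n-\bar u_n)$ is the mean of $b(\varphi)$ minus $b(\psi_n^\theta)$. On a cell where $\varphi'$ is $M$-Lipschitz, both terms equal $b(\varphi(\bar t_n))+O(h^2)$. Hence $|v_n-\bar u_n|\le K(M)h^\nu$ on all cells except at most one. On these cells, Jensen's inequality gives
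\[
h_n|v_n|^2\le\int_{t_n}^{t_{n+1}}\big(|u_\varphi|+K(M)h^\nu\big)^2\ud t .
\]
On the exceptional cell, the first-order bound gives $h_n|v_n|^2\le\int_{t_n}^{t_{n+1}}|u_\varphi|^2\ud t+K(M)h^2$. It remains to sum over $n$.
\end{proof}

For very large $T$, the term $h^{2\nu}|I|$ in Lemma \ref{consist}(2) is too large. We avoid it by letting the discrete path wait near a basic set at no cost. The proof uses Wa\.zewski's retract principle \cite{Waz}.

\begin{lem}\label{orbit}
Let Assumptions \ref{A1}--\ref{A3} hold, let $\Lambda$ be a basic set, and let $0\le j\le k\le N$. Then there are points $\psi_j,\dots,\psi_k$ within distance $Kh$ of $\Lambda$ such that $v_n=0$ for $j\le n<k$.
\end{lem}
\begin{proof}
If $\Lambda$ is an equilibrium, take a constant sequence. Otherwise let $\gamma(s)=\Phi_sz$ be a periodic orbit in $\Lambda$, with period $P$. We shall find the points close to $\gamma$, so we may cut off $b$ far from $\gamma$ and assume that it is bounded and globally Lipschitz. For small $h_0$, the equations $\psi_{n+1}=\psi_n+h_nb(\psi_n^\theta)$ then determine $\psi_{j+1},\dots,\psi_k$ as continuous functions of $\psi_j$. Their piecewise linear interpolant $\varphi$ satisfies $|\varphi'-b(\varphi)|\le Kh$.

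Let $F=E_z^s\oplus E_z^u$. On each summand, $D\Phi_{2P}(z)$ is the square of an invertible real map, so it has a real logarithm. Hence $D\Phi_{2P}(z)|_F=e^{2PH}$, where $H$ preserves both summands. By \eqref{hyp}, there are inner products on $E_z^s$ and $E_z^u$, and $\omega>0$, such that
\[
\LL H\xi^s,\xi^s\RR\le-\omega|\xi^s|^2,\qquad\LL H\xi^u,\xi^u\RR\ge\omega|\xi^u|^2 .
\]
We use these inner products for the components of $\xi=\xi^s+\xi^u\in F$. The map $Q(s)=D\Phi_s(z)e^{-sH}:F\to\R^d$ is $2P$-periodic and satisfies $Q'+QH=Db(\gamma)Q$. Its range is complementary to $\gamma'(s)$. Thus $\chi(s,\xi)=\gamma(s)+Q(s)\xi$ is a $\mbf C^1$ local diffeomorphism for small $|\xi|$, with $(D\chi)^{-1}$ bounded. Moreover, uniformly in $s$,
\[
b(\chi(s,\xi))=D\chi(s,\xi)(1,H\xi)+o(|\xi|).
\]

Start the polygon $\varphi$ at $\chi(0,\xi_0)$. As long as $|\xi|$ is small, it has a unique lift $(s(t),\xi(t))$ under $\chi$ starting at $(0,\xi_0)$. The lift depends continuously on $\xi_0$, and
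\[
\xi'=H\xi+e,\qquad|e|\le o(|\xi|)+Kh .
\]
Let $r=K_2h$. Choosing first $K_2$ large and then $h_0$ small, we have $|e^s|,|e^u|\le\omega r/4$ whenever $|\xi^s|,|\xi^u|\le2r$. In this region, $|\xi^s|$ decreases when it is at least $r/2$, and $|\xi^u|$ increases with speed at least $\omega r/4$ when it is at least $r/2$.

Let $\xi_0$ range over the disc $\mathbb D=\{\xi_0\in E_z^u:|\xi_0|\le r\}$. Then $|\xi^s|\le r$ as long as $|\xi^u|\le2r$. If $E_z^u=\{0\}$, we are done. Otherwise, suppose that for every $\xi_0\in\mathbb D$ the lift reaches $|\xi^u|=r$ by time $t_k$. Because $|\xi^u|$ has positive speed near this level, the first hitting time is continuous in $\xi_0$. It equals $t_j$ on $\partial\mathbb D$. The value of $\xi^u$ at that time then defines a retraction of $\mathbb D$ onto $\partial\mathbb D$, which contradicts Brouwer's theorem. So some lift satisfies $|\xi^s|,|\xi^u|\le r$ on $[t_j,t_k]$, and its nodes are the required points.
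\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let Assumption \ref{A1} hold, let $\nu$ be given by \eqref{nu}, and fix $R_0,T_0>0$. In each case below there are $C,h_0>0$ such that the estimate holds for all $x_0,x\in B_{R_0}$, all $T$ in the stated range, and all partitions $\pi$ of $[0,T]$ with $h\le h_0$.
\begin{itemize}
\item[(1)] For each fixed $T_1<\infty$, we have $|m_\pi-m_T|\le Ch^\nu$ for $T_0\le T\le T_1$.
\item[(2)] Under Assumption \ref{A2}, we have $|m_\pi-m_T|\le C\sqrt T\,h^\nu$ for all $T\ge T_0$.
\item[(3)] Under Assumptions \ref{A2} and \ref{A3}, we have
\[
|m_\pi-m_T|\le Ch^\nu\qquad\text{for all }T\ge T_0 .
\]
\end{itemize}
\end{theo}
\begin{proof}
We may assume that $T_0\le1\le T_1$. Let $\delta=K_1h^\nu$, with $h_0$ so small that $\delta\le\delta_0$. By Lemma \ref{reg}(1), a minimizer $\varphi$ of $S_T$ satisfies the hypotheses of Lemma \ref{consist}(2). For $\nu=2$ this uses $\varphi'=b(\varphi)+\sigma\sigma^\top p$. Therefore
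\begin{equation}\label{upper}
m_\pi\le m_T+Kh^\nu\big(1+\|u_\varphi\|_{\mbf L^1}+h^\nu T\big).
\end{equation}

(1) and (2). The inequality \eqref{unrelax} uses only Section \ref{Sec2}. The $\mbf L^1$ norms in \eqref{unrelax} and \eqref{upper} are at most $\sqrt{2AT}$. Together with Lemma \ref{consist}(1), this gives
\[
|m_\pi-m_T|\le K\big(h^\nu\sqrt T+h^{2\nu}T\big).
\]
This proves both claims when $h^\nu\sqrt T\le1$. Otherwise they follow from $|m_\pi-m_T|\le A$.

(3) Lemma \ref{consist}(1) and Corollary \ref{stable} give the lower bound
\[
m_\pi\ge m_T^\delta\ge m_T-Kh^\nu .
\]
For the upper bound put $\ell=h^{-\nu}$. By Proposition \ref{L1} with zero relaxation parameter, the controls of minimizers of the F-W action are bounded in $\mbf L^1$ uniformly in the horizon. So \eqref{upper} settles the case $T\le5\ell$.

Let $T>5\ell$, and now let $\varphi$ be a minimizer of $S_\ell$. By Lemma \ref{three}(3), there are $t_*\in[0,\ell]$ and a basic set $\Lambda$ with $\operatorname{dist}(\varphi(t_*),\Lambda)^2\le K/\ell$. Let $t_j$ be the first node with $t_j\ge t_*+\ell$, and let $t_k$ be the last node with $t_k\le T-2\ell+t_*$. Then $j<k$ and $t_j+(T-t_k)\le5\ell$. Take $\psi_j,\dots,\psi_k$ from Lemma \ref{orbit}, and complete the path as follows.
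\begin{itemize}
\item On $[0,t_j]$, follow $\varphi|_{[0,t_*]}$, and then join $\varphi(t_*)$ to $\psi_j$ by Lemma \ref{connect}.
\item On $[t_k,T]$, join $\psi_k$ to $\varphi(t_*)$ by Lemma \ref{connect}, and then follow $\varphi|_{[t_*,\ell]}$.
\end{itemize}
Both connecting paths have duration at least $\ell$. Their endpoints lie within distance $r$ of $\Lambda$, where $r^2\le K(\ell^{-1}+h^2)\le Kh^\nu$. Hence the two pieces have total action at most $m_\ell+Kh^\nu$, and their controls have $\mbf L^1$ norm at most $K$. Apply Lemma \ref{consist}(2) to each piece. As the cells between $t_j$ and $t_k$ contribute nothing, we get $m_\pi\le m_\ell+Kh^\nu$. Finally, $m_\ell\le m_T+K/\ell$ by Proposition \ref{surgery}.
\end{proof}

Since the constant in Theorem \ref{main}(3) does not depend on $T$, we can minimize over the horizon.

\begin{theo}\label{quasi}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $x\ne x_0$. Then there are $C,h_0>0$ such that
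\[
|V_h-V|\le Ch^\nu\qquad\forall\,h\in(0,h_0].
\]
If moreover $b(x_0)=0$, then $|m_\pi-V|\le C(h^\nu+T^{-1})$ for every $T\ge1$ and every partition of $[0,T]$ with $h\le h_0$.
\end{theo}
\begin{proof}
Lemma \ref{exist} with $T_0=1$ gives $V,V_h\le A$. By Lemma \ref{confine}, a continuous or discrete path from $x_0$ to $x$ with action at most $A+1$ stays in a fixed ball, whatever its duration $T$. The Cauchy--Schwarz inequality then yields $|x-x_0|\le K(T+\sqrt T)$. Hence there is $T_0\in(0,1]$, independent of $h$, such that both infima may be restricted to $T\ge T_0$. Theorem \ref{main}(3) gives $V\le V_h+Ch^\nu$.

For the converse, it suffices by the same theorem to find $N$ with $Nh\ge T_0$ and $m_{Nh}\le V+Kh^2$. The function $T\mapsto m_T$ is continuous on $[T_0,\infty)$ by \eqref{semiconc}, and it has a limit $m_\infty$ by Proposition \ref{surgery}. If $V=m_\infty$, any large $N$ will do. Otherwise $V=m_{T^*}$ for some $T^*\ge T_0$. Then \eqref{semiconc} at $T=T^*$ forces $E=0$, so $m_{Nh}\le V+Kh^2$ for $Nh\in[T^*,T^*+h)$.

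If $b(x_0)=0$, waiting at $x_0$ is free, so $m_T$ is nonincreasing and $V=m_\infty$. The last claim follows from Proposition \ref{surgery} and Theorem \ref{main}(3).
\end{proof}

We end this section with two examples. The first concerns the orders in $h$.

\begin{exa}\label{ex1}
Let $d=1$, $b(y)=-y$, $\sigma=1$, $x_0=0$, $x=1$ and $\pi=\pi_{N,h}$. With $r=\frac{1-(1-\theta)h}{1+\theta h}$, the endpoint condition reads $\sum_nhr^{N-1-n}v_n=1+\theta h$. Minimizing under this linear constraint, and arguing likewise in continuous time, we find
\[
m_\pi=\frac{1+(\theta-\frac12)h}{1-r^{2N}},\qquad m_T=\frac1{1-e^{-2T}} .
\]
Thus $V_h-V=(\theta-\frac12)h$, so order $1$ is optimal in Theorems \ref{main}(3) and \ref{quasi} for $\theta\ne\frac12$. For $\theta=\frac12$, we have $\ln r=-h-h^3/12+O(h^5)$. Then $m_\pi-m_T$ is of exact order $h^2$ for fixed $T$, so order $2$ is optimal in Theorem \ref{main}.
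\end{exa}

The second example shows that Assumption \ref{A3} cannot be omitted from Theorem \ref{main}(3), and that $\sqrt T$ cannot be replaced by $o(\sqrt T)$ in Theorem \ref{main}(2).

\begin{exa}\label{ex2}
Let $d=2$, $\sigma=I_2$, $\theta\ne\frac12$ and $\varsigma=\operatorname{sign}(2\theta-1)$. Put
\[
b(y)=(-y_2,y_1)-f(|y|^2)y,\qquad f(r)=\begin{cases}(r-1)^2,&\varsigma=1,\\(r-1)^2(r-4),&\varsigma=-1.\end{cases}
\]
Assumptions \ref{A1} and \ref{A2} hold, $\varsigma f\ge0$ on $[0,4]$, and the unit circle is a semi-stable cycle. Let $x_0=x=(1,0)$, and let $T$ be a positive multiple of the period of this cycle, so that $m_T=0$. We claim that there is $c>0$ such that, on uniform partitions with $h$ small,
\begin{equation}\label{counter}
m_\pi\ge c\,(1\wedge h^2T).
\end{equation}
In particular, the error does not tend to zero when $T$ is of order $h^{-2}$.

Let $\psi$ be a discrete minimizer. Its steps are $O(h)$ by Lemma \ref{dreg}. From $\psi_{n+1}+\psi_n=2\psi_n^\theta+(1-2\theta)hw_n$ we get
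\begin{equation}\label{radial}
\varsigma\big(|\psi_{n+1}|^2-|\psi_n|^2\big)=-2h\varsigma f(|\psi_n^\theta|^2)|\psi_n^\theta|^2+2h\varsigma\LL\psi_n^\theta,v_n\RR-|2\theta-1|h^2|w_n|^2 .
\end{equation}
Suppose first that $|\psi_n|^2\in[\frac12,\frac32]$ for all $n$. Then $\frac12\le|\psi_n^\theta|\le2$ and $|b(\psi_n^\theta)|\ge\frac12$, so $|w_n|^2\ge\frac14-|v_n|$. Summing \eqref{radial} over all $n$ gives $\sum_nh|v_n|\ge|2\theta-1|hT/20$. By the Cauchy--Schwarz inequality, $m_\pi\ge ch^2T$.

Otherwise $|\psi_n|^2$ crosses $[\frac12,\frac34]$ or $[\frac54,\frac32]$ in both directions. Along one of these crossings, $\varsigma|\psi_n|^2$ increases by at least $\frac15$, while $\varsigma f(|\psi_n^\theta|^2)\ge\frac1{20}$. There the right side of \eqref{radial} is at most $10h|v_n|^2$. Summing over the crossing gives $m_\pi\ge\frac1{100}$, and \eqref{counter} follows.
\end{exa}

\section{Long-time large deviations of the stochastic \texorpdfstring{$\theta$}{theta}-method}\label{Sec5}
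Theorem \ref{main} also has a probabilistic meaning. On the grid $\pi_{N,h}$, the stochastic $\theta$-method for \eqref{SDE} is defined by $X_0^\epsilon=x_0$ and
\[
X^\epsilon_{n+1}=X^\epsilon_n+hb\big((1-\theta)X_n^\epsilon+\theta X_{n+1}^\epsilon\big)+\sqrt\epsilon\,\sigma(X_n^\epsilon)\big(W(t_{n+1})-W(t_n)\big).
\]
Suppose that $b$ and $\sigma$ are globally Lipschitz, and that $h$ is below a threshold depending only on $b$ and $\sigma$. By \cite[Section 4]{HJS}, the families $\{X^\epsilon(Nh)\}_{\epsilon>0}$ and $\{X_N^\epsilon\}_{\epsilon>0}$ then satisfy large deviations principles on $\R^d$ as $\epsilon\to0$. Their good rate functions are $I_{Nh}(x)=m_{Nh}$ and $I_N^h(x)=m_{\pi_{N,h}}$, regarded as functions of the endpoint $x$. Theorem \ref{main}(3) therefore shows that the error in the rate function does not accumulate with the number of steps.

\begin{cor}
Let $b$ and $\sigma$ be globally Lipschitz and satisfy Assumptions \ref{A1}--\ref{A3}. For each $R_0>0$ there are $C,h_0>0$ such that
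\[
\sup_{N\ge1/h}\ \sup_{x_0,x\in B_{R_0}}\big|I_N^h(x)-I_{Nh}(x)\big|\le Ch^\nu\qquad\forall\,h\in(0,h_0].
\]
\end{cor}

\section{Conclusions and future work}\label{Sec6}
For dissipative systems with a hyperbolic chain recurrent set, the finite difference minimum action converges with its optimal order uniformly in the horizon, and the discrete quasi-potential converges with the same order. A step size that achieves a given accuracy can thus be chosen independently of the transition time. Without hyperbolicity this is false, and the error constant may grow like $\sqrt T$.

Three questions are left open. First, Example \ref{ex2} concerns a prescribed horizon, so it does not decide whether $V_h\to V$ under Assumptions \ref{A1} and \ref{A2} alone. Second, our estimates concern minimum values. For fixed $T$, a rate for minimizers is proved in \cite{Jin} under a quadratic growth condition. A time-uniform version would have to allow for reparametrization, because a transition can be shifted in time at almost no cost. Third, Theorem \ref{quasi} suggests that the rate functions of the invariant measures of the stochastic $\theta$-method converge with order $\nu$. A proof would require a large deviations principle for these measures, which we have not established.

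\end{document}
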